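\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Pt}{\widetilde P}
\newcommand{\step}[1]{\smallskip\noindent{\bf step #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Type II blow up for the supercritical NLS]{A short construction of type II blow up\\ for the energy supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Merle, Rapha\"el and Rodnianski on type II blow up for
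$$i\pa_tu+\Delta u+|u|^{p-1}u=0$$
in dimensions $d\ge 11$. For every odd $p$ above the Joseph--Lundgren exponent and every integer $\ell>\alpha(d,p)/2$, we construct a radial $H^\infty$ solution which concentrates the ground state at the scale $(T-t)^{\ell/\alpha}$ and stays bounded in all Sobolev norms below scaling. The additional conditions on $(d,p)$ in the original statement are not needed. The proof inverts two model operators in turn, on classes of symbols, to obtain an approximate solution of infinite order. This is then corrected from the blow up time by means of Hardy's inequality and a contraction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

This paper concerns the focusing Schr\"odinger equation
\begin{equation}\label{nls}
\cE(u):=i\pa_tu+\Delta u+F(u)=0,\qquad F(u)=|u|^{p-1}u,\qquad x\in\R^d,
\end{equation}
where $p\ge3$ is an odd integer. We set
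$$m=\frac2{p-1},\qquad s_c=\frac d2-m,\qquad r=|x|.$$
The map $u\mapsto\la^{-m}u(t/\la^2,x/\la)$ preserves \eqref{nls} and the $\dot H^{s_c}$ norm, and the problem is energy supercritical when $s_c>1$. Two radial stationary solutions then play a role. The first is the smooth ground state $Q$, defined by $\Delta Q+Q^p=0$, $Q(0)=1$. The second is the singular solution
$$R=c_\infty r^{-m},\qquad c_\infty^{p-1}=m(d-2-m).$$
We are interested in solutions which become singular by concentrating $Q$ at a scale much smaller than the self-similar scale $\sqrt{T-t}$.

\subsection{Forward constructions}

Such solutions were found for the heat equation by Herrero and Vel\'azquez \cite{HV}; see also Mizoguchi \cite{Miz}. For \eqref{nls} they were constructed by Merle, Rapha\"el and Rodnianski \cite{MRR}, and Collot \cite{Col} adapted their method to the wave equation. The proof in \cite{MRR} follows the flow towards the singularity. It uses a profile with a number of modulation parameters that grows with the regularity, coercivity estimates for high powers of the linearized operator, a mixed energy/Morawetz functional, and a topological selection of the unstable modes.

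\subsection{Backward constructions}

One may instead build an accurate approximate solution and solve for the remainder starting from the singular time. This idea goes back to Merle \cite{Mer} and Bourgain and Wang \cite{BW}. It was combined with high order approximations by Krieger, Schlag and Tataru \cite{KST}, by Perelman \cite{Per} for Schr\"odinger maps, and by Bahouri, Marachli and Perelman \cite{BMP} for a supercritical quasilinear wave equation.

The works closest to ours are two recent papers of Li on \eqref{nls}. In \cite{Li1} a continuum of rates is obtained under a nonresonance condition, with a Sobolev regularity limited by the rate. In \cite{Li2} multi-bubble solutions with the rates of \cite{MRR} are obtained in large dimensions, under an irrationality condition and with regularity at most $\dot H^d$. Both papers match expansions of finite order in three regions. They do not give arbitrary regularity at a fixed rate, which is part of the theorem of \cite{MRR}.

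\subsection{The exponents}

From now on we assume
\begin{equation}\label{hyp}
d\ge11,\qquad p\ \text{odd},\qquad p>p_{JL}=1+\frac4{d-4-2\sqrt{d-1}}.
\end{equation}
Then ${\rm Discr}=(d-2)^2-4pc_\infty^{p-1}$ is positive, and we define
$$b_0=\frac{d-2}2,\qquad \gamma=b_0-\tfrac12\sqrt{\rm Discr},\qquad \gamma'=b_0+\tfrac12\sqrt{\rm Discr},\qquad \alpha=\gamma-m,\qquad\alpha'=\gamma'-m.$$
We check in Appendix \ref{app} that
\begin{equation}\label{num}
pc_\infty^{p-1}=\gamma\gamma'<b_0^2,\qquad \alpha\alpha'=(p-1)c_\infty^{p-1},\qquad 2<\alpha<6.
\end{equation}

\subsection{Statement of the result}

\begin{theorem}[Type II blow up]\label{main}
Assume \eqref{hyp} and let $\ell>\alpha/2$ be an integer. There is a radial $u_0\in H^\infty(\R^d)=\bigcap_sH^s(\R^d)$ whose solution to \eqref{nls} blows up at a finite time $T>0$ and has the form
$$u(t,x)=\frac{e^{i\vartheta(t)}}{\la(t)^m}(Q+\varepsilon)\Big(t,\frac x{\la(t)}\Big),$$
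with the following properties.

\noindent{\em (i) Scale:} $\la(t)=(T-t)^{\ell/\alpha}$.

\noindent{\em (ii) Phase:} $\vartheta(t)\equiv0$.

\noindent{\em (iii) Norms above scaling:} $\|\varepsilon(t)\|_{\dot H^s}\to0$ as $t\uparrow T$, for every $s>s_c$.

\noindent{\em (iv) Norms below scaling:} $\sup_{0\le t<T}\|u(t)\|_{H^s}<\infty$ for $0\le s<s_c$.

\noindent{\em (v) Critical norm:} as $t\uparrow T$,
$$\|u(t)\|_{\dot H^{s_c}}=\kappa\,c_\infty\sqrt{\frac\ell\alpha}\,\sqrt{|\log(T-t)|}+O(1),\qquad \kappa=2^{s_c}|\mathbb S^{d-1}|^{\frac12}\,\frac{\Gamma(\frac{d-m}2)}{\Gamma(\frac m2)}.$$
\end{theorem}

\noindent{\it Comments on Theorem \ref{main}.}

\smallskip\noindent{\it 1. Comparison with the original statement.} Theorem \ref{main} contains \cite[Theorem 1.1]{MRR}. That theorem assumes in addition ${\rm Discr}>4$ and three non-integrality conditions, and it produces a solution in $H^{s_+}$ for each large $s_+$. Here one solution serves for all $s_+$. The pairs $(d,p)=(11,7)$ and $(13,3)$, for which ${\rm Discr}\le1$ and $\alpha=4$, are now included.

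\smallskip\noindent{\it 2. The constant in (v).} We use $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2}$ with the unitary Fourier transform. The formula in \cite{MRR} is displayed without the factor $\kappa$, which amounts to dividing the norm by this constant. The value of $\kappa$ agrees with \cite{Li2}.

\smallskip\noindent{\it 3. Stability.} The comments that follow the theorem in \cite{MRR} explain that the forward method also gives a finite codimensional set of such data, including compactly supported ones. This is not part of their theorem, and our argument does not address it.

\smallskip\noindent{\it 4. Origin of the method.} Removing errors with two model operators in turn is the scheme of \cite{KST}. It is related to inner--outer gluing for parabolic equations \cite{DMW}, and it is developed systematically by Hintz \cite{Hin}. Kadar \cite{Kad} implements it for the energy critical wave equation in conormal classes, without asymptotic expansions, and we take the same point of view. The polynomial \eqref{Psi} which selects the rate appears in \cite[Appendix E]{MRR} and in \cite{Li2}, and has its parabolic counterpart in \cite{HV}. The coercivity provided by Hardy's inequality is also basic in \cite{MRR,Li1,Li2}. What we add is Proposition \ref{outer}, which solves the linearized equation around $R$ to all orders without oscillating tails, and its use with weights just above $\gamma$, for which no solvability condition arises.

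\medskip\noindent{\bf Notations.} We write $\langle f,g\rangle=\Re\int f\bar g$, $D=r\pa_r$, $\Lambda=m+D$ and $f_\la=\la^{-m}f(\cdot/\la)$. The cutoff $\chi:[0,\infty)\to[0,1]$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The differential $F'(\phi)$ is a symmetric endomorphism of $\mathbb C=\R^2$, with eigenvalues $p|\phi|^{p-1}$ and $|\phi|^{p-1}$. We let
$$L_\phi=-\Delta-F'(\phi),\qquad P=i\pa_t-L_R.$$
For $\phi>0$, the operator $L_\phi$ acts as $-\Delta-p\phi^{p-1}$ on real parts and as $-\Delta-\phi^{p-1}$ on imaginary parts. In particular, on radial functions,
\begin{equation}\label{LR}
L_Rv=-r^{-2}\big[(D+\gamma)(D+\gamma')\Re v+i(D+m)(D+d-2-m)\Im v\big].
\end{equation}
We will often use Hardy's inequality $b_0\|v/r\|_{L^2}\le\|\nabla v\|_{L^2}$. Since \eqref{nls} is invariant under $u\mapsto\bar u(T-t)$, {\em we place the singularity at $t=0$ and work with $t>0$}. Thus
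$$\nu=\frac{2\ell}\alpha>1,\qquad \la=t^{\nu/2},\qquad\la^\alpha=t^\ell.$$
Two distances to the singularity will be used, a parabolic one and one adapted to the bubble:
$$\rho=\sqrt{t+r^2},\qquad\mu=\sqrt{\la^2+r^2}.$$

\subsection{Strategy of the proof}\

\smallskip\noindent\underline{\it (i) The rate.} For $r\gg\la$ we have $Q_\la\approx R-c_Qt^\ell r^{-\gamma}$. Because $\ell$ is an integer, the second term is the first monomial of a polynomial in $t$ which solves $P\Psi=0$. Gluing $Q_\la$ to $R+\Psi$ gives a first profile, whose error is smaller than the natural size $\rho^{2\ell}\mu^{-\gamma-2}$ by a positive power of $\rho$.

\smallskip\noindent\underline{\it (ii) The iteration.} The linearized operator is close to $-L_{Q_\la}$ for $r\ll\sqrt t$, and to $P$ for $r\gg\la$. Both models can be inverted on functions that behave like $r^{-b}$, with $b$ slightly larger than $\gamma$. Inverting one after the other gains a fixed power of $\rho$. Repeating this, and adding a Taylor series in $t$, we reach an error $O(t^\infty)$. Small changes of scale and phase are part of the corrections and need not be tracked.

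\smallskip\noindent\underline{\it (iii) The model $P$.} The solution must be smooth up to $t=0$ for $r>0$, and this is where the work lies. If the source is very singular at the origin of space-time, the energy estimate from $t=+\infty$ gives such a solution. Every other source reduces to this case by differentiation in time, and an ODE determines the constants of integration.

\smallskip\noindent\underline{\it (iv) The exact solution.} By Hardy's inequality, the linearized flow around the approximate solution loses only a power of $t$ in each $H^k$. An error $O(t^\infty)$ is then removed by a contraction.

\smallskip
Section \ref{seclin} treats the two models, Section \ref{secapp} the approximate solution and Section \ref{secen} the remainder. The norms are computed in Section \ref{secend}.

\section{The linearized operators}\label{seclin}

\subsection{The ground state}

The following facts are classical \cite{JL,GNW}. We include a proof.

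\begin{lemma}[Structure of $Q$]\label{ground}
The function $Q$ is defined on all of $\R^d$, with $0<Q<R$ and $\Lambda Q>0$. There are $c_Q>0$ and $0<g<1$ such that
\begin{equation}\label{tail}
|D^k(Q-R+c_Qr^{-\gamma})|\lesssim_kr^{-\gamma-g}\qquad\text{for }r\ge1,\ k\ge0.
\end{equation}
In particular $Q\simeq(1+r)^{-m}$ and $\Lambda Q\simeq(1+r)^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\tau=\log r$ and $z(\tau)=1-Q/R$, so that $z'=-\Lambda Q/R$. By \eqref{num} the equation for $Q$ reads
$$(\pa_\tau+\alpha)(\pa_\tau+\alpha')z=h(z),\qquad h(z)=c_\infty^{p-1}\big[(1-z)^p-1+pz\big].$$
Note that $h(0)=h'(0)=0$ and that $h,h'>0$ on $(0,1]$. Since $z$ and its derivatives are bounded as $\tau\to-\infty$,
\begin{equation}\label{conv}
z^{(k)}(\tau)=\int_{-\infty}^\tau\frac{e^{-\alpha(\tau-s)}-e^{-\alpha'(\tau-s)}}{\alpha'-\alpha}\,(h\circ z)^{(k)}(s)\,ds,\qquad k\ge0.
\end{equation}
Near $-\infty$ we have $0<z<1$ and $z'<0$. The kernel in \eqref{conv} is positive, so the cases $k=0,1$ show that these inequalities can never fail. Hence $z$ is global and decreases to some $z_\infty\in[0,1)$. By \eqref{conv}, $z'\to0$ and $\alpha\alpha'z_\infty=h(z_\infty)$. This means $(1-z_\infty)^p=1-z_\infty$, so $z_\infty=0$.

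The equilibrium $0$ is a sink with exponents $-\alpha$ and $-\alpha'$. Therefore all derivatives of $z$ are $O(e^{-3\alpha\tau/4})$, and all derivatives of $h\circ z$ are $O(e^{-3\alpha\tau/2})$. Inserting this into \eqref{conv} gives
$$z^{(k)}=(-\alpha)^kc\,e^{-\alpha\tau}+O(e^{-(\alpha+g)\tau}),\qquad c=\frac1{\alpha'-\alpha}\int_\R e^{\alpha s}h(z(s))\,ds>0,$$
with $g=\frac12\min(1,\alpha'-\alpha)$. This is \eqref{tail}.
\end{proof}

\subsection{Inverting $L_Q$ and $L_R$}

\begin{lemma}[Stationary problem]\label{ell}
Let $(\phi,\omega)$ be either $(Q,\sqrt{1+r^2})$ on $\R^d$, or $(R,r)$ on $\R^d\setminus\{0\}$. Let $b<\gamma'$ with $b\notin\{m,\gamma\}$. There is a real linear right inverse $G_{\phi,b}$ of $L_\phi$ on smooth radial functions $f$ with $|\nabla^kf|\lesssim_k\omega^{-b-2-k}$, and it satisfies
$$|\nabla^kG_{\phi,b}f|\lesssim_k\omega^{-b-k}\max_{j\le k+1}\|\omega^{b+2+j}\nabla^jf\|_{L^\infty}.$$
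\end{lemma}

\begin{proof}
We treat the real and imaginary parts separately. Each of the two scalar operators has a positive zero mode $\psi\simeq\omega^{-c}$. For the real part $c=\gamma$, and $\psi$ is $\Lambda Q$ or $r^{-\gamma}$. For the imaginary part $c=m$, and $\psi$ is $Q$ or $r^{-m}$. The operator equals $v\mapsto-r^{1-d}\psi^{-1}\pa_r\big(r^{d-1}\psi^2\pa_r(v/\psi)\big)$. Set
$$I(r)=\frac1{r^{d-1}\psi^2}\int_0^r\psi f\,s^{d-1}ds,\qquad v=\begin{cases}\psi\int_r^\infty I&\text{if }b>c,\\[2pt]-\psi\int_0^rI&\text{if }b<c.\end{cases}$$
Since $b<\gamma'\le d-2-c$, we have $|I|\lesssim r\,\omega^{c-b-2}$. So $v$ is a solution and $|v|\lesssim\omega^{-b}$. The bounds on the derivatives follow from interior elliptic estimates on the balls $B(x,\omega(x)/2)$.
\end{proof}

\subsection{The linear flow around $R$}

Let $\Sigma(a,b)$ be the space of smooth radial functions on $\{t>0,\ x\ne0\}$ such that
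$$|\pa_t^jD^kv|\lesssim_{j,k}\rho^{a-2j}r^{-b}\qquad\text{for all }j,k\ge0.$$
Since $r\le\rho$, we have $\Sigma(a,b)\subset\Sigma(a+c,b+c)$ for $c\ge0$. Hence $P$ maps $\Sigma(a,b)$ to $\Sigma(a,b+2)$.

\begin{proposition}[Outer problem]\label{outer}
Let $\gamma<b<b_0$ and $a\notin2\mathbb Z+\{0,b-\gamma,b-m\}$. Then $P:\Sigma(a,b)\to\Sigma(a,b+2)$ is onto.
\end{proposition}

\begin{proof}
Let $f\in\Sigma(a,b+2)$. In steps 1 to 3 we assume that
$$\sigma:=\tfrac12(a+b_0-b)<0.$$

\step1 Energy estimate. Since $b<b_0$ and $\sigma<0$, direct integration gives
$$\|rf(t)\|_{L^2}+t\|r\pa_tf(t)\|_{L^2}\lesssim t^\sigma.$$
By \eqref{num} and Hardy's inequality, $\langle L_Rv,v\rangle\simeq\|\nabla v\|_{L^2}^2$. We claim that $Pv=f$ has exactly one radial distributional solution on $(0,\infty)\times\R^d$ with
\begin{equation}\label{en}
\|\nabla v(t)\|_{L^2}\lesssim t^\sigma,\qquad v(t)\in\dot H^1.
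\end{equation}

For existence, take increasing finite dimensional complex spaces $H_n$ whose union is dense in the radial test functions, and let $\Pi_n$ be the $L^2$ projections onto them. Solve $i\pa_tv_n=\Pi_n(L_Rv_n+f)$ in $H_n$ with $v_n(n)=0$. Pairing with $\pa_tv_n$ and integrating from $t$ to $n$ yields
$$\tfrac12\langle L_Rv_n,v_n\rangle(t)=-\langle f,v_n\rangle(t)-\int_t^n\langle\pa_tf,v_n\rangle\lesssim t^\sigma\sup_{[t,n]}\|\nabla v_n\|_{L^2}.$$
So \eqref{en} holds for $v_n$, uniformly in $n$, and a weak limit is a solution.

For uniqueness, let $w$ be the difference of two solutions, mollified in time. Then $i\pa_tw=L_Rw$ belongs to $\dot H^1\cap\dot H^{-1}$, and $\frac d{dt}\langle L_Rw,w\rangle=2\langle i\pa_tw,\pa_tw\rangle=0$. Since $w\to0$ in $\dot H^1$ as $t\to\infty$, we get $w=0$.

Write $v=\cT f$ and $S=2t\pa_t+D$. By uniqueness, $\cT$ is real linear and compatible with forward time translations and with parabolic dilations. Applying \eqref{en} to difference quotients, we obtain $\pa_t\cT f=\cT\pa_tf$ and $S\cT f=\cT(S+2)f$. Here $\pa_tf\in\Sigma(a-2,b+2)$ and $Sf\in\Sigma(a,b+2)$. By iteration, $\|\nabla\pa_t^jS^kv\|_{L^2}\lesssim t^{\sigma-j}$. Now $D=S-2t\pa_t$, and radial functions in $\dot H^1$ satisfy $|w|\lesssim r^{-b_0}\|\nabla w\|_{L^2}$. Hence $v$ is smooth for $t,r>0$, and
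\begin{equation}\label{pt}
|\pa_t^jD^kv|\lesssim t^{\sigma-j}r^{-b_0}.
\end{equation}

\step2 The region $t\le r^2$. We use the equation $i\pa_tv=L_Rv+f$ to trade each time derivative for a factor $r^{-2}$ and at most two derivatives $D$; see \eqref{LR}. In this region $|\pa_t^jD^kf|\lesssim r^{2\sigma-b_0-2-2j}\le t^\sigma r^{-b_0-2-2j}$. So \eqref{pt} with $j=0$ implies
$$|\pa_t^jD^kv|\lesssim t^\sigma r^{-b_0-2j}\qquad\text{for all }j,k.$$
Fix $r$ and an integer $n>-\sigma$. Taylor's formula of order $n$ in time, centered at the time $r^2$, gives
$$|\pa_t^jD^kv(t,r)|\lesssim r^{2\sigma-b_0-2j}+r^{-b_0-2j-2n}\int_t^{r^2}s^{n-1+\sigma}ds\lesssim r^{2\sigma-b_0-2j}.$$
Together with \eqref{pt} for $t\ge r^2$, this shows that $v\in\Sigma(a+b_0-b,b_0)$.

\step3 The region $r^2\le t$. Suppose that $v\in\Sigma(a+c-b,c)$ for some $c\in(b,b_0]$, and let $c'=\max(c-2,b)$. Then
$$h:=L_Rv=i\pa_tv-f\in\Sigma(a+c'-b,c'+2).$$
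As $a+c'-b<0$, it follows that $|\pa_t^jD^kh|\lesssim t^{(a+c'-b)/2-j}r^{-c'-2}$. For fixed $t$, the function $\pa_t^jv-G_{R,c'}\pa_t^jh$ lies in the kernel of $L_R$ and is $O(r^{-c}+r^{-c'})$ on $(0,\infty)$. By \eqref{LR} this kernel is spanned by $r^{-\gamma}$, $r^{-\gamma'}$, $ir^{-m}$ and $ir^{m+2-d}$. Since $[c',c]\subset(\gamma,\gamma')$, the function vanishes. Lemma \ref{ell} therefore gives
$$|\pa_t^jD^kv|\lesssim t^{(a+c'-b)/2-j}r^{-c'}.$$
This is the bound that defines $\Sigma(a+c'-b,c')$ in the region $r^2\le t$. For $r^2\ge t$ that bound does not depend on $c'$ and is already known. Starting from $c=b_0$, we reach $v\in\Sigma(a,b)$ after finitely many steps.

\step4 Induction from $a-2$ to $a$. The proposition is proved for all sufficiently negative $a$. Assume it for $a-2$, and choose $w\in\Sigma(a-2,b)$ with $Pw=\pa_tf$. Set
$$\tilde v=-\int_t^\infty w\,ds\quad\text{if }a<0,\qquad\qquad\tilde v=\int_0^tw\,ds\quad\text{if }a>0.$$
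In both cases $\tilde v\in\Sigma(a,b)$, and $h=P\tilde v-f\in\Sigma(a,b+2)$ does not depend on $t$. If $a<0$, letting $t\to\infty$ shows that $h=0$. If $a>0$, letting $t\to0$ shows that $|D^kh|\lesssim r^{a-b-2}$. In that case $b-a<\gamma'$ and $b-a\notin\{m,\gamma\}$, so $z=G_{R,b-a}h$ satisfies $|D^kz|\lesssim r^{a-b}\le\rho^ar^{-b}$. Then $v=\tilde v+z$ belongs to $\Sigma(a,b)$ and solves $Pv=f$.
\end{proof}

\section{Construction of the approximate solution}\label{secapp}

\subsection{Symbols}

For $t\le1$ and bounded $r$ we have $\rho^\nu\lesssim\mu\le\rho$. Thus the two ratios
$$\frac\mu\rho\qquad\text{and}\qquad\zeta:=\frac{\rho^\nu}\mu$$
are bounded. The first is small for $r\ll\sqrt t$ and the second for $r\gg\la$. Note that $\rho^{2\ell}\mu^{-\gamma}=\zeta^\alpha\mu^{-m}$.

Given a weight $w$, we write $f=\cO(w)$ if $f$ is smooth and radial on $\{t>0,\ \rho<\rho_0\}$ for some $\rho_0>0$, and
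$$|\pa_t^j\nabla^kf|\lesssim_{j,k}w\,\rho^{-2j}\mu^{-k}\qquad\text{for all }j,k\ge0.$$
We use the same notation in subregions. By the Leibniz rule $\cO(w)\cO(w')=\cO(ww')$. The map $F$ is a homogeneous polynomial of degree $p$, and $m(p-1)=2$. Hence, if $A,B=\cO(\mu^{-m})$ and $A-B=\cO(w\mu^{-m})$, then
\begin{equation}\label{prod}
F'(A)=\cO(\mu^{-2}),\qquad F'(A)-F'(B)=\cO(w\mu^{-2}).
\end{equation}

The cutoffs $\chi_0=\chi(r/\sqrt t)$ and $\chi_1=\chi(r/\la)$ are $\cO(1)$. We define
$$\Qt=\chi_0Q_\la+(1-\chi_0)R,\qquad\Pt=i\pa_t-L_{\Qt}.$$
On the support of $\chi_0$ we have $\rho^2\simeq t$. So Lemma \ref{ground} gives $0<\Qt\le R$, $\Qt=\cO(\mu^{-m})$, and
\begin{align}
\pa_tQ_\la=-\tfrac\nu{2t}(\Lambda Q)_\la&=\cO(\rho^{2\ell-2}\mu^{-\gamma})&&\text{for }r\le\sqrt t,\label{q1}\\
Z:=\chi_0(Q_\la-R+c_Qt^\ell r^{-\gamma})&=\cO(\zeta^{\alpha+g}\mu^{-m})&&\text{for }r\ge\la,\label{q2}\\
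\Qt-R&=\cO(\zeta^\alpha\mu^{-m})&&\text{for }r\ge\la.\label{q3}
\end{align}

\subsection{The first profile}

\begin{lemma}[First profile]\label{first}
Let $\delta=(\nu-1)g/2$. There is a function $U_0$ such that
$$U_0-\Qt=\cO(\rho^{2\nu-2}\mu^{-m}),\qquad\cE(U_0)=\cO(\rho^{2\ell+\delta}\mu^{-\gamma-2}).$$
\end{lemma}

\begin{proof}
\step1 Definition. By \eqref{LR}, $L_R(i^kr^{2k-\gamma})=-d_ki^kr^{2k-2-\gamma}$, where
$$d_k=2k(2k+\alpha'-\alpha)\ \text{ for even }k,\qquad d_k=(2k-\alpha)(2k+\alpha')\ \text{ for odd }k.$$
We have $d_0=0$, and $d_k\neq0$ for $k\ge1$ because $2<\alpha<6$. Hence
\begin{equation}\label{Psi}
\Psi=\sum_{k=0}^\ell i^ke_k\,t^{\ell-k}r^{2k-\gamma},\qquad e_0=-c_Q,\qquad e_k=-\frac{\ell-k+1}{d_k}\,e_{k-1},
\end{equation}
solves $P\Psi=0$. Let $\Psi_0=-c_Qt^\ell r^{-\gamma}$ be its first term, and set
$$U_0=\Qt+V,\qquad V=(1-\chi_0)\Psi_0+(1-\chi_1)(\Psi-\Psi_0).$$
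Then $V=\cO(\rho^{2\ell-2}\mu^{2-\gamma})$. This weight equals $\rho^{2\nu-2}\zeta^{\alpha-2}\mu^{-m}$, which proves the first claim.

\step2 The error. For $r\le\sqrt t$ we have $U_0=Q_\la+V$, and by \eqref{prod} and \eqref{q1},
$$\cE(U_0)=i\pa_tQ_\la+i\pa_tV+\Delta V+F(Q_\la+V)-F(Q_\la)=\cO\big((\mu/\rho)^2\rho^{2\ell}\mu^{-\gamma-2}\big).$$
For $r\ge2\la$ we have $U_0=R+\Psi+Z$ with $\Psi+Z=\cO(\zeta^\alpha\mu^{-m})$. By \eqref{prod} and \eqref{q2},
$$\cE(U_0)=PZ+F(R+\Psi+Z)-F(R)-F'(R)(\Psi+Z)=\cO\big(\zeta^g\rho^{2\ell}\mu^{-\gamma-2}\big).$$
We use the first bound for $r\le t^{(1+\nu)/4}$, where $\mu/\rho\lesssim\rho^{(\nu-1)/2}$. We use the second for $r\ge t^{(1+\nu)/4}$, where $\zeta\lesssim\rho^{(\nu-1)/2}$.
\end{proof}

\subsection{Improving an error}

Fix $\theta$ with $0<\theta\le\delta/(4\nu)$ and $\gamma+2\theta<b_0$, and set
$$\beta=\gamma+2\theta,\qquad\eta=(\nu-1)\theta.$$
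Observe that $\theta<1$ and $0<\eta\le\delta/4$.

\begin{lemma}[Gain of a power of $\rho$]\label{gain}
The following holds for all $a$ outside a countable set. If $f=\cO(\rho^a\mu^{-\beta-2})$, there is $v=\cO(\rho^a\mu^{-\beta})$ with $\Pt v-f=\cO(\rho^{a+\eta}\mu^{-\beta-2})$.
\end{lemma}

\begin{proof}
\step1 Inner correction. For small $t$, let $\tilde f(t,y)=\la^2(\chi_0f)(t,\la y)$. At fixed $y$, the operator $t\pa_t$ corresponds to $t\pa_t+\frac\nu2D$ in the variables $(t,x)$. Therefore
$$|(t\pa_t)^j\nabla_y^k\tilde f|\lesssim t^{a/2}\la^{-\beta}(1+|y|)^{-\beta-2-k}.$$
The operator $G_{Q,\beta}$ acts in $y$ and commutes with $t\pa_t$. By Lemma \ref{ell},
$$v_1:=-\chi_0\,(G_{Q,\beta}\tilde f)(t,x/\la)=\cO(\rho^a\mu^{-\beta}).$$
Let $f_1=f-\Pt v_1$. For $r\le\sqrt t$ we have $f_1=-i\pa_tv_1$. For $r\ge\sqrt t$ we have $f_1=\cO(\rho^a\mu^{-\beta-2})$ and $\mu\simeq\rho$. In both regions $f_1=\cO(\rho^{a-2}\mu^{-\beta})$. With $b=\beta-\theta$, and since $\mu\le\rho$, this implies
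$$f_1=\cO(\rho^{a-\theta}\mu^{-b-2}).$$

\step2 Outer correction. Since $r\le\mu$, the function $\chi(\rho/\rho_1)f_1$ belongs to $\Sigma(a-\theta,b+2)$ for small $\rho_1$. Also $\gamma<b<b_0$. Unless $a$ is in a countable set, Proposition \ref{outer} provides $w\in\Sigma(a-\theta,b)$ with $Pw=f_1$ near the origin. Let
$$v_2=(1-\chi_1)w=\cO(\rho^{a-\theta}\mu^{-b}).$$
In particular $v_2=\cO(\rho^a\mu^{-\beta})$. We claim that
$$\Pt v_2-f_1=\cO(\zeta^\theta\rho^{a-\theta}\mu^{-b-2}).$$
For $r\le2\la$ we have $\zeta\simeq1$, and each of the two terms satisfies this bound. For $r\ge2\la$ the left side equals $(F'(\Qt)-F'(R))w$, and we use \eqref{prod} and \eqref{q3}. Finally $\zeta^\theta\rho^{a-\theta}\mu^{-b-2}=\rho^{a+\eta}\mu^{-\beta-2}$, so $v=v_1+v_2$ has the required properties.
\end{proof}

\subsection{An error of infinite order}

\begin{proposition}[Approximate solution]\label{approx}
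There are $t_0\in(0,1)$ and a smooth radial function $U$ on $(0,t_0]\times\R^d$, vanishing for $r\ge1$, such that
\begin{equation}\label{U1}
U-\Qt=\cO(\rho^\eta\mu^{-m})\quad\text{in the whole region }t\le t_0,\ r\le2,
\end{equation}
and
\begin{equation}\label{U2}
\|\cE(U)(t)\|_{H^k}\lesssim_{k,N}t^N\quad\text{for all }k,N.
\end{equation}
\end{proposition}

\begin{proof}
\step1 Iteration. Choose $a_0\in(2\ell+\frac34\delta,\,2\ell+\delta)$ so that Lemma \ref{gain} applies to every $a_n=a_0+n\eta$. Since $a_0-2\ell-2\nu\theta\ge\eta$,
\begin{equation}\label{small}
\rho^{a_n}\mu^{-\beta}=\rho^{a_n-2\ell-2\nu\theta}\zeta^{\alpha+2\theta}\mu^{-m}\lesssim\rho^\eta\mu^{-m}.
\end{equation}
We construct functions $U_n$ with
\begin{equation}\label{ind}
U_n-\Qt=\cO(\rho^\eta\mu^{-m}),\qquad\cE(U_n)=\cO(\rho^{a_n}\mu^{-\beta-2}).
\end{equation}
Lemma \ref{first} gives $U_0$. Given $U_n$, let $v_n=\cO(\rho^{a_n}\mu^{-\beta})$ be provided by Lemma \ref{gain} for $f=-\cE(U_n)$, and set $U_{n+1}=U_n+v_n$. Then
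$$\cE(U_{n+1})=\big[\cE(U_n)+\Pt v_n\big]+\int_0^1\big[F'(U_n+sv_n)-F'(\Qt)\big]v_n\,ds.$$
By \eqref{prod} and \eqref{small}, the last bracket is $\cO(\rho^\eta\mu^{-2})$. So \eqref{ind} holds for $n+1$.

\step2 Summation. The cutoffs $\chi(\rho/\epsilon)$ are $\cO(1)$, uniformly in $\epsilon$. We may thus choose $\epsilon_n\downarrow0$ so that $\chi(\rho/\epsilon_n)v_n$ is globally defined and, for $n\ge1$, its derivatives of order at most $n$ obey the bounds $\cO(\rho^{a_{n-1}}\mu^{-\beta})$ with constant $2^{-n}$. Let
$$U^\sharp=\chi(2r)\Big(U_0+\sum_{n\ge0}\chi(\rho/\epsilon_n)v_n\Big).$$
For every $n$ we have $U^\sharp-U_n=\cO(\rho^{a_n}\mu^{-\beta})$. Hence $U^\sharp-\Qt=\cO(\rho^\eta\mu^{-m})$, and $\cE(U^\sharp)=\cO(\rho^{a_n}\mu^{-\beta-2})$ for every $n$.

Call a function {\em flat} if each of its derivatives is $O(\rho^N)$ near $(0,0)$, for all $N$. Since $\mu\gtrsim\rho^\nu$, the error $\cE(U^\sharp)$ is flat. Away from $(0,0)$ the sum is finite and all derivatives of $U^\sharp$ are bounded. So $U^\sharp$ extends smoothly to $t=0$, $x\ne0$, and $\cE(U^\sharp)$ extends smoothly to $[0,t_0]\times\R^d$.

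\step3 Taylor series at $t=0$. The derivatives of $U^\sharp$ grow at most like powers of $1/\rho$. Therefore $\cE(U^\sharp+W)$ is smooth and flat whenever $W$ is smooth and flat.

We define $W_n=\sum_{j=1}^nt^jh_j(x)$ inductively, starting from $W_0=0$. The $h_j$ will be smooth, radial, supported in $r\le1$ and zero to infinite order at $x=0$, and they will ensure that
$$\cE(U^\sharp+W_n)=t^ne_n(x)+O(t^{n+1}).$$
Given $W_n$, the coefficient $e_n$ has the same four properties, and we take $h_{n+1}=ie_n/(n+1)$. The time derivative of $t^{n+1}h_{n+1}$ cancels $t^ne_n$. The other new terms are $O(t^{n+1})$ at each $x\ne0$, which continues the induction.

By Borel's lemma there is a smooth radial $W$, supported in $r\le1$, whose Taylor series at $t=0$ is $\sum t^jh_j$. It is flat. Set $U=U^\sharp+W$. Then $\cE(U)$ is smooth, is supported in $r\le1$ and vanishes to infinite order at $t=0$, which gives \eqref{U2}. The bound \eqref{U1} holds near the origin, and elsewhere it only says that all derivatives are bounded.
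\end{proof}

\section{Energy estimates}\label{secen}

For $0<s\le t\le t_0$, let $\Phi(t,s)$ be the real linear propagator of $i\pa_tw=L_Uw$. It is well defined on every $H^k$, because the potential is smooth and compactly supported for $t>0$. By \eqref{U1}, each spatial derivative of $U$ is bounded by a negative power of $t$.

\begin{lemma}[Polynomial loss]\label{loss}
For each integer $k\ge1$ there is $C_k$ such that
$$\|\Phi(t,s)\|_{H^k\to H^k}\lesssim s^{-C_k}.$$
\end{lemma}

\begin{proof}
\step1 The case $k=1$. By \eqref{U1}, $|U|\le(1+C\rho^\eta)R$. Using \eqref{num} for small $\rho$ and the boundedness of $U$ elsewhere, we find $c,K>0$ such that
$$p|U|^{p-1}\le(1-c)\frac{b_0^2}{r^2}+K.$$
Moreover $|\pa_tF'(U)|\lesssim t^{-1}r^{-2}$. By Hardy's inequality,
$$\mathcal I:=\langle L_Uw,w\rangle+(K+1)\|w\|_{L^2}^2\simeq\|w\|_{H^1}^2,$$
uniformly in $t$. For a solution with data in $H^\infty$,
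$$\frac{d\mathcal I}{dt}=-\big\langle(\pa_tF'(U))w,w\big\rangle+2(K+1)\big\langle iF'(U)w,w\big\rangle\le\frac Ct\,\mathcal I.$$
Thus $\mathcal I(t)\le(t/s)^C\mathcal I(s)$, and we conclude by density.

\step2 From $k$ to $k+1$. Let $\pa$ be a spatial derivative of order at most $k$. Then
$$i\pa_t(\pa w)=L_U\pa w-[\pa,F'(U)]w.$$
The commutator contains at most $k-1$ derivatives of $w$, so its $H^1$ norm is $\lesssim t^{-C}\|w\|_{H^k}$ for some $C=C(k)$. Duhamel's formula in $H^1$ and the bound at order $k$ give the bound at order $k+1$.
\end{proof}

\begin{proposition}[Exact solution]\label{exact}
There are $T\in(0,t_0]$ and a radial solution $u\in C((0,T],H^\infty)$ of \eqref{nls} such that $\|u(t)-U(t)\|_{H^k}\lesssim_{k,N}t^N$ for all $k,N$.
\end{proposition}

\begin{proof}
Let $\mathcal N(w)=F(U+w)-F(U)-F'(U)w$. The function $u=U+w$ solves \eqref{nls} if $w$ is a fixed point of
$$\mathcal Aw(t)=\int_0^t\Phi(t,s)\big[i\cE(U)+i\mathcal N(w)\big](s)\,ds.$$
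Fix an integer $k>d/2$, so that $H^k$ is an algebra. Since $\mathcal N(w)$ is a polynomial in $(w,\bar w)$ without constant or linear terms, there is $C_k'$ such that, on the unit ball of $H^k$,
$$\|\mathcal N(w)-\mathcal N(\tilde w)\|_{H^k}\lesssim t^{-C_k'}\big(\|w\|_{H^k}+\|\tilde w\|_{H^k}\big)\|w-\tilde w\|_{H^k}.$$
Let $N\ge C_k+C_k'$, and consider the radial functions $w\in C((0,T],H^k)$ with
$$\|w\|_*:=\sup_{0<t\le T}t^{-N}\|w(t)\|_{H^k}\le1.$$
By Lemma \ref{loss} and \eqref{U2}, $\|\mathcal A0\|_*\lesssim T$ and $\|\mathcal Aw-\mathcal A\tilde w\|_*\lesssim T\|w-\tilde w\|_*$. So $\mathcal A$ has a unique fixed point in this ball for all small $T$.

For larger $k$ and $N$ the same argument gives a solution on a shorter interval. By uniqueness it coincides there with the first one. Hence $w$ has the stated decay in every $H^k$ near $t=0$. This regularity propagates up to the time $T$, because $u$ is bounded on compact subintervals of $(0,T]$ and $\|F(u)\|_{H^k}\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{H^k}$.
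\end{proof}

\section{Proof of Theorem \ref{main}}\label{secend}

Let $u$ be given by Proposition \ref{exact}. The solution of the theorem is $\bar u(T-t)$. By \eqref{U1}, $|u(t,0)|\sim\la^{-m}\to\infty$ as $t\to0$, so it blows up at the time $T$. We define $\varepsilon$ with the scale and phase of (i) and (ii). As $u-U=O(t^\infty)$ in every $H^k$, it remains to prove (iii), (iv) and (v) for $U$, in the limit $t\to0$.

\step1 A dyadic bound. Let $\la_n=2^n\la$ for $n\ge0$. Suppose that a smooth function $h$ satisfies $|\nabla^kh|\lesssim_k\omega_n\la_n^{-m-k}$ on the set $\{\la_n/2\le\mu\le4\la_n\}$, for each $n$. A dyadic partition of unity and scaling give
\begin{equation}\label{dyad}
\|h\|_{\dot H^s}\lesssim_s\sum_{n\ge0}\omega_n\la_n^{s_c-s},\qquad s\ge0.
\end{equation}
The function $\Qt-Q_\la=(1-\chi_0)(R-Q_\la)$ is supported in $r\ge\sqrt t$, where $\la/r\le r^{\nu-1}$. So Lemma \ref{ground} and \eqref{U1} yield
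\begin{equation}\label{diff}
|\nabla^k(U-Q_\la)|\lesssim_k\min(1,\rho)^\eta\,\mu^{-m-k}\qquad\text{on }\R^d.
\end{equation}

\step2 Noncritical norms. For $s>s_c$, \eqref{dyad} and \eqref{diff} give
$$\la^{s-s_c}\|U-Q_\la\|_{\dot H^s}\lesssim\sum_{n\ge0}2^{-n(s-s_c)}\min(1,\sqrt t+\la_n)^\eta.$$
This tends to $0$ by dominated convergence, which proves (iii). For $0\le s<s_c$ we use $|\nabla^kU|\lesssim\mu^{-m-k}$ and the support of $U$ to get
$$\|U\|_{\dot H^s}\lesssim\sum_{\la_n\lesssim1}\la_n^{s_c-s}\lesssim1,$$
which proves (iv).

\step3 The critical norm. Let $Y=(\chi(r)-\chi_1)R$. For small $t$,
$$U-Y=\chi(r)(U-Q_\la)+\chi(r)\big(Q_\la-(1-\chi_1)R\big).$$
By \eqref{dyad}, \eqref{diff} and \eqref{tail},
$$\|U-Y\|_{\dot H^{s_c}}\lesssim\sum_{\la_n\lesssim1}\big[(\sqrt t+\la_n)^\eta+2^{-n\alpha}\big]\lesssim t^{\eta/2}|\log t|+1\lesssim1.$$
The Fourier transform of $R$ is $A|\xi|^{m-d}$, with $A=c_\infty2^{s_c}\Gamma(\frac{d-m}2)/\Gamma(\frac m2)$. The function $\chi R$ is integrable, and so are all high derivatives of $(1-\chi)R$. Hence
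$$\widehat{\chi R}(\xi)=A|\xi|^{m-d}\mathbf 1_{|\xi|\ge1}+H(\xi),$$
where $H$ is bounded and rapidly decreasing. By scaling,
$$\hat Y(\xi)=A|\xi|^{m-d}\mathbf 1_{1\le|\xi|<1/\la}+H(\xi)-\la^{d-m}H(\la\xi).$$
The last two terms have the same finite norm in $L^2(|\xi|^{2s_c}d\xi)$. The first has norm $A|\mathbb S^{d-1}|^{1/2}|\log\la|^{1/2}$. Since $|\log\la|=\frac\ell\alpha|\log t|$, this proves (v), and the theorem follows.\qed

\appendix

\section{Relations between the exponents}\label{app}

We have $pc_\infty^{p-1}=(m+2)(d-2-m)=\frac{d^2}4-(s_c-2)^2$, and therefore
$${\rm Discr}=4\big[(s_c-2)^2-(d-1)\big].$$
The condition $p>p_{JL}$ is equivalent to $s_c>2+\sqrt{d-1}$, so ${\rm Discr}>0$. By definition $\gamma+\gamma'=d-2$ and $\gamma\gamma'=pc_\infty^{p-1}<b_0^2$. It follows that
$$\alpha+\alpha'=d-2-2m,\qquad\alpha\alpha'=\gamma\gamma'-m(d-2-m)=(p-1)c_\infty^{p-1}=2(d-2-m).$$
Consequently
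$$(\alpha-2)(\alpha'-2)=2m+4,\qquad(\alpha-2)+(\alpha'-2)=d-6-2m.$$
Since $0<m\le1$ and $d\ge11$, both quantities are positive and the first is at most $6$. As $\alpha<\alpha'$, we conclude that $2<\alpha<2+\sqrt6$. This proves \eqref{num}.

\end{document}
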